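\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\renewcommand{\S}{{\mathcal S}}

\begin{document}

\title{Large primitive sets from Chebyshev's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive set is a set of positive integers none of which divides another.
Martin and Pomerance used the Sathe--Selberg theorem to construct primitive
sets whose counting functions have a prescribed order of magnitude, nearly as
large as a theorem of Erd\H os permits. We give a short proof of their result,
under a slightly weaker hypothesis, in which the only analytic input is
Chebyshev's estimate for the $n$th prime.
\end{abstract}

\maketitle

\section{Introduction}

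Call a set $\S$ of positive integers {\em primitive} if none of its members
divides another, and write $S(x)=\#(\S\cap[1,x])$. Two results from the 1930s
frame the question of how large $S(x)$ can be. Besicovitch~\cite{Be} found
primitive sets of positive upper density, while Erd\H os~\cite{Er} proved that
\begin{equation}
\label{eq-erdos}
\sum_{n\in\S\setminus\{1\}}\frac1{n\log n}\ll1
\end{equation}
uniformly over primitive sets, which forces the lower density to vanish.
Lichtman~\cite{Li} has since shown that the primes maximize this sum;
see~\cite{ABL} for a shorter proof and further references.

Ahlswede, Khachatrian, and S\'ark\"ozy~\cite{AKS} constructed primitive sets
that come close to the limit imposed by~\eqref{eq-erdos} at every large~$x$.
Martin and Pomerance~\cite[Theorem~1]{MP} sharpened this by prescribing the
order of magnitude of $S(x)$. The purpose of this note is to give a simple
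proof of their theorem, in the following form. As in~\cite{MP}, we put
$\log_1x=\max\{1,\log x\}$ and write $\log_\ell$ for the $\ell$-fold iterate
of $\log_1$.

\begin{theorem}
\label{main}
Let $L\colon[2,\infty)\to(0,\infty)$ be a nondecreasing function with
$L(2t)\ll L(t)$ and
\begin{equation}
\label{eq-int}
\int_2^\infty\frac{dt}{t\log t\cdot L(t)}<\infty.
\end{equation}
Then some primitive set $\S$ satisfies, for all large $x$,
\begin{equation}
\label{eq-order}
S(x)\asymp\frac{x}{\log_2x\cdot\log_3x\cdot L(\log_2x)}.
\end{equation}
In particular, given an integer $\ell\ge3$ and a real number $\ep>0$, some
primitive set $\S$ satisfies, for all large $x$,
\begin{equation}
\label{eq-logs}
S(x)\asymp\frac{x}{\log_2x\cdots\log_{\ell-1}x\cdot(\log_\ell x)^{1+\ep}}.
\end{equation}
\end{theorem}

Martin and Pomerance assume that $L(2t)\sim L(t)$ as $t\to\infty$. This implies
our hypothesis, since $L(2t)/L(t)\le L(2T)/L(2)$ on any bounded range
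$2\le t\le T$. They also observe that, because of~\eqref{eq-erdos}, the
condition~\eqref{eq-int} cannot be dropped.

The proof in~\cite{MP} fixes a thin sequence of primes $p_k$ and takes, for
each $k$, the integers with exactly $k$ prime factors that are divisible by
$p_k$ and by no earlier $p_j$. These classes are counted one at a time with
the Sathe--Selberg theorem. The counts are then summed using an estimate for
the Poisson distribution, and bounds of Hardy--Ramanujan type dispose of the
extreme values of~$k$. The earlier paper~\cite{AKS} and the function field
version of G\'omez-Colunga, Kavaler, McNew, and Zhu~\cite{GKMZ} also rest on
Sathe--Selberg formulas.

We take from~\cite{MP} the idea of securing primitivity by marking the $k$th
class with the prime $p_k$, and also, up to rounding, the choice of these
primes. We then make two changes. First, we count the elements of our set by
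their cofactors, the integers left when the marking prime is removed. The
cofactors from all classes together make up at least half of the integers, so
no single class has to be counted, and a mean value gives the lower bound.
Second, we classify a cofactor $m$ by its number of prime factors {\em plus}
$\lfloor\log_2m\rfloor$. A large cofactor then always receives a large prime,
and the upper bound is immediate.

The only result we quote is Chebyshev's estimate \cite[Theorem~9]{HW}: if $P_n$
is the $n$th prime, then
\begin{equation}
\label{eq-cheb}
P_n\asymp n\log_1n\qquad(n\ge1).
\end{equation}

\section{Building a primitive set from its cofactors}
\label{construction}

Throughout this section $p_1<p_2<\cdots$ are primes subject only to the
condition
\begin{equation}
\label{eq-half}
\sum_{k=1}^\infty\frac1{p_k}\le\frac12,
\end{equation}
and $\M$ is the set of positive integers divisible by none of them. With
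$\Omega(m)$ counting the prime factors of $m$ according to multiplicity, put
\[
h(m)=\Omega(m)+\lfloor\log_2m\rfloor
\qquad\text{and}\qquad
\S=\{m\,p_{h(m)}\colon m\in\M\}.
\]
The values of $h$ are positive integers, and $h(m)<h(n)$ whenever $m$ is a
proper divisor of~$n$.

\begin{lemma}
\label{primitive}
If $m,n\in\M$ and $mp_{h(m)}\mid np_{h(n)}$, then $m=n$. Thus $\S$ is
primitive, and distinct members of $\M$ give distinct members of $\S$.
\end{lemma}

\begin{proof}
The prime $p_{h(m)}$ does not divide $n$, so it equals $p_{h(n)}$. Hence
$h(m)=h(n)$ and $m\mid n$, which forces $m=n$.
\end{proof}

\begin{prop}
\label{count}
There is an absolute positive integer $C$ such that, for all $x\ge1$,
\[
\frac14\bigg\lfloor\frac{x}{p_{CB}}\bigg\rfloor\le S(x)\le\frac{x}{p_B}+\sqrt x,
\qquad\text{where } B=\lfloor\log_2x\rfloor.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{primitive}, $S(x)$ is the number of $m\in\M$ with
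$mp_{h(m)}\le x$. If such an $m$ exceeds $\sqrt x$, then $\Omega(m)\ge1$ and
$\log_2m\ge\log_2x-1$, so that $h(m)\ge B$ and $m\le x/p_B$. This proves the
upper bound.

For the lower bound we use the classical estimate for the mean of $\Omega$.
For any integer $N$ with $0\le N\le x$, we have by~\eqref{eq-cheb} that
\[
\sum_{m\le N}\Omega(m)
\le\sum_{n\le x}\sum_{a=1}^\infty\frac{N}{P_n^{\,a}}
\le\sum_{n\le x}\frac{2N}{P_n}
\ll\sum_{n\le x}\frac{N}{n\log_1n}\ll BN.
\]
As $h(m)\le\Omega(m)+B$ for $m\le x$, there is an absolute positive integer $C$
for which
\begin{equation}
\label{eq-mean}
\sum_{m\le N}h(m)\le\frac{CBN}4.
\end{equation}
Now take $N=\lfloor x/p_{CB}\rfloor$. Of the positive integers $m\le N$, at
most $N/4$ have $h(m)>CB$, by~\eqref{eq-mean}, and at most
$\sum_kN/p_k\le N/2$ lie outside $\M$. At least $N/4$ remain, and each of them
satisfies $mp_{h(m)}\le Np_{CB}\le x$.
\end{proof}

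\section{Proof of Theorem \ref{main}}

From now on implied constants may depend on $L$. The function
$f(t)=t\log t\cdot L(t)$ is increasing for $t\ge2$ and satisfies
$f(2t)\ll f(t)$. Iterating this inequality shows that $f(t)\ll t^A$ for some
constant $A$, and that $f(s)\asymp f(t)$ whenever $s,t\ge2$ and $s\asymp t$.

For $k\ge2$, let $n_k=k\lceil L(k)\rceil$. These integers are strictly
increasing, and $n_k\asymp kL(k)$ because $L(k)\ge L(2)>0$. In particular
$k\le n_k\ll k^A$, so $\log_1n_k\asymp\log k$, and \eqref{eq-cheb} gives
\[
P_{n_k}\asymp f(k).
\]
Hence $\sum_k1/P_{n_k}$ converges, by~\eqref{eq-int} and the integral test. We
may therefore fix an integer $r\ge1$ such that the primes $p_k=P_{n_{k+r}}$
satisfy~\eqref{eq-half}. Let $\S$ be the primitive set built from them in
Section~\ref{construction}.

For large $x$, both $B+r$ and $CB+r$ are of order $\log_2x$, and so
\[
p_B\asymp p_{CB}\asymp f(\log_2x)=\log_2x\cdot\log_3x\cdot L(\log_2x).
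\]
This quantity is $O((\log_2x)^A)$, so the integer part and the term $\sqrt x$
in Proposition~\ref{count} do not affect the order of magnitude. Thus
$S(x)\asymp x/f(\log_2x)$, which is~\eqref{eq-order}.

Finally, \eqref{eq-logs} is the case
\[
L(t)=(\log_{\ell-2}t)^\ep\prod_{j=2}^{\ell-2}\log_jt
\]
of~\eqref{eq-order}, the product being empty when $\ell=3$. This function is
positive and nondecreasing with $L(2t)\ll L(t)$, and the substitution
$u=\log_{\ell-2}t$ turns the tail of the integral in~\eqref{eq-int} into the
convergent integral $\int^\infty u^{-1-\ep}\,du$. \hfill$\Box$

\end{document}
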